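# Two commutators suffice: optimal smooth perfectness of Hamiltonian diffeomorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edtmair proved that a Hamiltonian diffeomorphism close to the identity on a closed symplectic $2n$-manifold is a product of $m(n)$ commutators depending smoothly on it, for an unspecified constant $m(n)$. We show that two commutators suffice in every dimension, and that one suffices on no closed manifold. The bound two also holds on open manifolds and on manifolds with boundary. On closed manifolds we give a second, independent proof, in which one entry of each commutator is constant. It also covers the groups of all diffeomorphisms, of contactomorphisms, and of exact volume-preserving diffeomorphisms.

## 1. Introduction

Let $(M^{2n},\omega)$, $n\ge1$, be a connected symplectic manifold, possibly non-compact and possibly with boundary. All Hamiltonians are required to vanish on $\partial M$. Let $\operatorname{Ham}(M)$ be the group of time-one maps of complete Hamiltonian flows. Let
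$$G=\operatorname{Ham}_c^0(M)$$
be the subgroup coming from compactly supported Hamiltonians with $\int_0^1\!\int_M H_t\,\omega^n\,dt=0$. If $M$ is closed, then $G=\operatorname{Ham}(M)$. Otherwise $G$ is the kernel of the Calabi homomorphism. Write $[u,v]=uvu^{-1}v^{-1}$ and
$$\Phi_m(u_1,v_1,\dots,u_m,v_m)=[u_1,v_1]\cdots[u_m,v_m].$$

### Previous results

Banyaga [Ba78] proved that $G$ is perfect when $\partial M=\emptyset$. For closed $M$, Edtmair [Ed, Theorem 1.1] proved that $\Phi_m$ has a smooth right inverse near the identity, for some $m=m(n)$. He proved corresponding results for open manifolds and manifolds with boundary [Ed, Theorems 1.5 and 1.7]. His constant comes from dimension-dependent coverings and is not made explicit. To my knowledge, no bound independent of $n$ was known, even without smooth dependence.

For the full diffeomorphism group of a manifold of dimension $d\ge2$, Haller, Rybicki and Teichmann [HRT], following [HT], obtained smooth local factorizations
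$$f=[x_1(f),\exp X_1]\cdots[x_N(f),\exp X_N].$$
They have $N=4$ in general, $N=3$ on certain manifolds, and $N=6(d+1)$ if the vector fields $X_i$ are required to be $C^\infty$-small. Perfectness of the exact volume-preserving group is due to Thurston (see [Ba97]), and that of the contact group to Rybicki [Ry].

### New results

Let $\mathcal U$ be an open neighbourhood of the identity in $G$. For compact $M$, call a diffeomorphism *$\mathcal U$-small* if it lies in $\mathcal U$. For non-compact $M$, call it $\mathcal U$-small if it is a $C^\infty_{\rm loc}$ limit of elements of $\mathcal U$.

**Theorem A.** *For every $M$ and $\mathcal U$ there are $\mathcal U$-small $\varphi_1,\psi_1,\varphi_2,\psi_2\in\operatorname{Ham}(M)$, an open neighbourhood $\mathcal N\subset G$ of the identity, and smooth maps $u_1,v_1,u_2:\mathcal N\to G$ sending $\mathrm{id}$ to $\mathrm{id}$, such that*
$$f=[\varphi_1u_1(f),\,\psi_1v_1(f)]\;[\varphi_2u_2(f),\,\psi_2]\qquad\text{for all }f\in\mathcal N.$$

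Thus Theorems 1.1, 1.5 and 1.7 of [Ed] all hold with $m=2$. This constant is optimal.

**Theorem B.** *If $M$ is closed, then $\Phi_m:G^{2m}\to G$ has a smooth right inverse on a neighbourhood of the identity if and only if $m\ge2$.*

On closed manifolds we prove more.

**Theorem C.** *Let $M$ be a closed connected manifold of positive dimension, and let $\mathcal G$ be one of the following groups:*

- *the Hamiltonian group of a symplectic form;*
- *the identity component $\operatorname{Diff}_0(M)$;*
- *the identity component of the group preserving a cooriented contact structure;*
- *the group of exact (zero flux) diffeomorphisms of a volume form, where $\dim M\ge2$.*

*There are an open set $\mathcal O\subset\mathcal G^2$ and vector fields $X,Y$, with $(\exp\varepsilon X,\exp\varepsilon Y)\in\mathcal O$ for all small $\varepsilon>0$, such that the following holds for every $(a,b)\in\mathcal O$.*

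1. *There are smooth tame maps $x,y$ from a neighbourhood of the identity to $\mathcal G$, with $x(\mathrm{id})=y(\mathrm{id})=\mathrm{id}$ and*
$$f=[x(f),a]\,[y(f),b].$$
2. *The single commutator map $\Phi_1$ has a smooth tame right inverse on a neighbourhood of $[a,b]$.*

For closed manifolds, part 1 lowers all three constants of [HRT] to $2$. Part 2 shows that one commutator suffices on open sets accumulating at the identity.

I do not decide whether every Hamiltonian diffeomorphism near the identity is a single commutator when smooth dependence is dropped. Nor do I claim that one commutator is impossible on each individual non-closed manifold.

### Methods

Theorem A takes Edtmair's theorem as an input. We cut $f$ into fragments and carry all of them into one displaceable set, using the classical Hurwitz moves on factorizations. This costs two commutators, however many fragments there are. We then apply the displacement trick of Burago, Ivanov and Polterovich [BIP], also used in [HRT]. The two further commutators it produces merge with the first two.

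The proof of Theorem C uses neither [Ed] nor Banyaga's theorem, and it involves no small divisors. We solve the linearized equation by pushing high frequencies down, and then apply the Nash–Moser theorem. The estimate is of Lasota–Yorke type, and its use under perturbation is in the spirit of Keller and Liverani [KL]. DeWitt and Dolgopyat [DD] use the action on covectors in a related way to obtain essential spectral gaps.

## 2. Preliminaries

We follow the conventions of [Ed, §2]. A finite-parameter family in $G$ is *smooth* if it is jointly smooth and its supports lie, locally in the parameter, in a fixed compact set. A map is smooth if it preserves smooth families.

For closed $M$, the group $G$ has the $C^\infty$ topology. Otherwise it has the direct limit topology of [Ed]: near the identity, generating functions identify $G$ with a closed smooth hypersurface in the direct limit, over compact $K$, of the Fréchet spaces of Hamiltonians supported in $K$. Every convergent sequence in a Fréchet space has a subsequence lying on a smooth curve through its limit [KM, 2.8]. Hence openness can be tested on smooth families, and smooth maps are continuous.

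The group $G$ is normal in $\operatorname{Ham}(M)$. For a disconnected open set $U$, the group $\operatorname{Ham}_c^0(U)$ is defined by imposing the integral condition on each component.

The proof of Theorem A uses two results of Edtmair.

**(E1)** [Ed, Lemma 3.5]. For a finite open cover $U_0,\dots,U_r$ of $M$, there are smooth maps $f\mapsto f_i\in\operatorname{Ham}_c^0(U_i)$, defined near the identity of $G$ and sending $\mathrm{id}$ to $\mathrm{id}$, with $f=f_0\cdots f_r$.

**(E2)** [Ed, Corollary 1.8]. There is $m=m(n)$ with the following property. Let $D$ be a relatively compact open subset of a connected symplectic $2n$-manifold $D^+$, possibly with boundary. On an open neighbourhood of the identity in $\operatorname{Ham}_c^0(D)$, the map $\Phi_m$ has a smooth right inverse whose entries lie in $\operatorname{Ham}_c^0(D^+)$ and are supported in $\overline D$. Its value at $\mathrm{id}$ can be chosen arbitrarily close to $(\mathrm{id},\dots,\mathrm{id})$.

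We also need a genericity statement.

**Lemma 1.** *Let $X$ be a vector field on a $d$-manifold $M$, tangent to the boundary, whose local flow lifts linearly to a vector bundle $E$. Fix $r\ge0$. For a generic section $\beta$, the $r$-jets of the Lie derivatives $L_X^k\beta$, $k\ge0$, span $J^r_zE$ at every point $z$ with $X(z)\ne0$. If this is only required at interior points, the infinite jet of $\beta$ along $\partial M$ can be prescribed.*

*Proof.* In a flow box with an invariant frame, $L_X=\partial_1$. The components of
$$\partial^I\partial_1^{(r+1)k}\beta,\qquad |I|\le r,\quad 0\le k\le N,$$
are distinct jet coordinates. They form a matrix with $\dim J_z^rE$ rows and $N+1$ columns. The matrices whose columns fail to span form a finite union of submanifolds of codimension at least $N+2-\dim J^r_zE$. This exceeds $d$ for large $N$. Apply Thom's jet transversality theorem in countably many flow boxes. At interior points, only perturbations supported in the interior are needed. ∎

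## 3. One commutator does not suffice

Let $u,v$ vary in smooth paths, with $\dot u=P\circ u$ and $\dot v=Q\circ v$. By the chain rule, the path $[u,v]$ is generated by the vector field
$$P+u_*Q-(uvu^{-1})_*P-[u,v]_*Q. \tag{1}$$

*Proof of Theorem B.* Existence for $m\ge2$ follows from either Theorem A or Theorem C.

Suppose that $f\mapsto(u(f),v(f))$ is a smooth right inverse of $\Phi_1$ near the identity. Then $u_0=u(\mathrm{id})$ and $v_0=v(\mathrm{id})$ commute. Apply the right inverse to the flow of a function $H$ of mean zero. Smooth paths in $\operatorname{Ham}(M)$ are Hamiltonian isotopies [Ba78]. So (1) gives functions $F,K$ of mean zero with
$$H=(F-F\circ v_0^{-1})-(K-K\circ u_0^{-1}). \tag{2}$$
A probability measure invariant under both $u_0$ and $v_0$ therefore annihilates every smooth function of mean zero. It must be the normalized symplectic volume.

The set $\operatorname{Fix}(u_0)$ is non-empty. Indeed, a Hamiltonian diffeomorphism without fixed points is vacuously nondegenerate, whereas a nondegenerate one has at least $\dim H_*(M;\mathbb Q)$ fixed points [FO, LT].

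This set is compact and $v_0$-invariant, so it carries a $v_0$-invariant probability measure. That measure is also $u_0$-invariant, and therefore has full support. Hence $u_0=\mathrm{id}$. By symmetry $v_0=\mathrm{id}$. Now (2) says that every function of mean zero vanishes, which is absurd. ∎

## 4. Moving every point into a displaceable set

Write $\phi_H^t$ for the flow of $H$. All families in this section are finite or countable.

**Proposition 2.** *Given $m\ge1$ and $\mathcal U$, there exist:*

- *a $\mathcal U$-small $a\in\operatorname{Ham}(M)$;*
- *connected relatively compact open sets $D_j$ such that the sets $a^k(\overline D_j)$, for all $j$ and $0\le k<m$, are pairwise disjoint and form a locally finite family;*
- *Hamiltonians $H_i$ of integral zero whose supports are compact, pairwise disjoint, locally finite, and disjoint from all these sets $a^k(\overline D_j)$;*
- *numbers $\varepsilon_i>0$, and a locally finite cover of $M$ by relatively compact open sets $O_l$;*

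*with the following property. Let $b=\prod_i\phi_{H_i}^{s_i}$, where $0<s_i\le\varepsilon_i$. Then every point of $M$ can be carried into $\bigcup_jD_j$ by a finite sequence of the letters $a^{\pm1},b^{\pm1}$, with all points visited lying in a single $O_l$.*

*Proof.* **Step 1: two flows and two walls.** Choose a Morse function $F_1$ that is a boundary defining function near $\partial M$. Let $X_1$ be its Hamiltonian vector field.

By Lemma 1, there is a Morse function $F_2$ such that:

- $F_2$ has the same infinite jet as $F_1$ along $\partial M$;
- $F_1$ and $F_2$ have no common critical point;
- the differentials $d(X_1^kF_2)$ span the cotangent space at each interior point where $X_1\ne0$.

Let $X_2$ be its Hamiltonian vector field. The brackets $\operatorname{ad}_{X_1}^kX_2$ span the tangent space at each interior point where $X_1\neq0$. Along $\partial M$ we have $X_1=X_2\ne0$.

Apply Lemma 1 again, to both fields and with $r=1$. It gives a proper function $\rho:M\to[0,\infty)$ such that, at each point where $X_i\neq0$, some $X_i^{k+1}\rho$ is nonzero. Thus $\rho$ is constant on no nontrivial orbit segment of $X_1$ or $X_2$.

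Choose $0<r_1<r_2<\cdots\to\infty$, avoiding the countably many values of $\rho$ at zeros of $X_1$ and $X_2$. Put
$$S_1=\bigcup_{k\text{ odd}}\rho^{-1}(r_k),\qquad S_2=\bigcup_{k\text{ even}}\rho^{-1}(r_k).$$
The levels in $S_i$ cut $M$ into relatively compact open sets $M_{ik}$, each the preimage of an interval. We call the non-empty ones *shells*.

Add to $S_i$ one interior *spare point* from each shell $M_{ik}$. Choose these points so that $S_1$ and $S_2$ remain disjoint and contain no zero of either field. The set $S_1\cup S_2$ is closed. It meets every nontrivial orbit segment of either field in a nowhere dense set.

**Step 2: cross-sections.** Cover $M$ by compact sets $C_l\subset O_l$, where the $O_l$ are relatively compact, open and locally finite. Take each $O_l$ to be either an interior ball, or a flow box $(-\delta,\delta)\times T$ for $X_1$ with $T$ a half-ball whose flat face lies in $\partial M$.

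A *section* is a compact $(2n-1)$-dimensional ball or half-ball $\Sigma$ transverse to $X_1$. A ball lies in the interior of $M$, and a half-ball meets $\partial M$ in its flat face. Let $\Sigma^\circ$ be the corresponding open ball, or open half-ball including its flat face.

Inductively in $l$, choose finitely many sections in $O_l$ that are disjoint from each other, from the earlier sections, and from $S_1\cup S_2$. If $O_l$ is a ball, choose a single small section. If $O_l$ is a boundary flow box, require that each segment $(-\delta,\delta)\times\{\tau\}$ meeting $C_l\cap\partial M$ meets some $\Sigma^\circ$.

This is possible. Each such segment contains a point outside the closed set to be avoided, and we can place a small section $\{t\}\times T'$ there. Finitely many suffice by compactness. Perturbing their $t$-coordinates makes them disjoint.

Thicken each section $\Sigma\subset O_l$ to an open flow box
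$$W_\Sigma=(-\delta_\Sigma,\delta_\Sigma)\times\Sigma^\circ$$
for $X_1$. Choose these boxes with pairwise disjoint closures contained in $O_l\setminus S_1$. Finally, add all the sections to $S_2$.

**Step 3: admissible paths.** Call a path *admissible* if it is a finite concatenation of orbit segments of $X_1$ and $X_2$, traversed in either direction, and its $X_i$-segments avoid $S_i$. We claim that every point of $C_l$ is joined to some $W_\Sigma\subset O_l$ by an admissible path in $O_l$.

Consider the equivalence classes defined by admissible paths in $O_l$. Let $\Omega$ be the set of interior points outside $S_1\cup S_2\cup\{X_1=0\}$. By the Chow–Rashevskii theorem, the class of a point of $\Omega\cap O_l$ contains a neighbourhood of that point.

An interior point of $S_2$ can be moved into $\Omega$ by a short admissible $X_1$-segment. An interior point of $S_1\cup\{X_1=0\}$ can be moved into $\Omega$ by a short admissible $X_2$-segment. These segments remain admissible when their initial points are perturbed. Hence all classes in $O_l\setminus\partial M$ are open. This set is connected, so it is a single class.

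At each boundary point, at least one of the two fields is allowed, and $X_1=X_2\ne0$. So each boundary segment $(-\delta,\delta)\times\{\tau\}$ lies in one class. Step 2 now gives the claim.

By compactness, cover $C_l$ by finitely many compact connected sets $K$, each with one fixed list of fields and flow times. The list should give, for every initial point in $K$, an admissible path in $O_l$ ending in a fixed $W_\Sigma\subset O_l$.

Let $R_i$ be the union of all $X_i$-segments so used, over all $K$ and $l$. Add the sets $\overline{W}_\Sigma$ to $R_1$. Each $R_i$ is a locally finite union of compact sets. It is therefore closed, and it is disjoint from $S_i$.

**Step 4: discretization.** Multiply $F_i$ by a cutoff that equals $1$ near $R_i$ and $0$ near $S_i$. The result is a sum $\sum_kF_{ik}$, with $F_{ik}$ compactly supported in the shell $M_{ik}$. Add a bump function near each spare point, away from $R_i$ and from the sections, to make $\int F_{ik}\,\omega^n=0$. Put $H_k=F_{2k}$ and
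$$a=\prod_k\phi_{F_{1k}}^{\sigma_k},\qquad b=\prod_k\phi_{H_k}^{s_k},$$
where $\sigma_k,s_k>0$ are small.

Consider one of the sets $K$. Each leg of its family of paths sweeps out a connected subset of some $R_i$. So it lies in one shell and follows the flow of one $F_{ik}$. If the flow times are changed slightly, the paths remain in $O_l$, their legs remain in the same shells, and they still end in $W_\Sigma$.

Round the flow times to integer multiples of the relevant $\sigma_k$ or $s_k$. If these numbers are small enough, we obtain a word in $a,b$ that carries $K$ into $W_\Sigma$ without leaving $O_l$. Each shell meets only finitely many $O_l$, so each $\sigma_k$ and each $s_k$ is subject to only finitely many upper bounds. The bounds on $s_k$ define $\varepsilon_k$.

Each box $W_\Sigma$ lies in one shell $M_{1k}$. Within the box, $a$ is translation by $\sigma=\sigma_k$. Require also that $(2m+1)\sigma<\delta_\Sigma$, and that $[0,(2m+1)\sigma]\times\Sigma$ misses the supports of all the $H_i$. As the sets $D_j$, take
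$$\big(0,\tfrac23\sigma\big)\times\Sigma^\circ\qquad\text{and}\qquad\big((m+\tfrac12)\sigma,(m+\tfrac76)\sigma\big)\times\Sigma^\circ$$
for all $\Sigma$. The translates of their closures by $0,\sigma,\dots,(m-1)\sigma$ are pairwise disjoint. The two intervals cover $\mathbb R/\sigma\mathbb Z$, so a power of $a$ carries any point of $W_\Sigma$ into one of these two sets without leaving the box.

Finally, choose $\sigma_1,\sigma_2,\dots$ in turn, so small that all partial products defining $a$ lie in $\mathcal U$. Then $a$ is $\mathcal U$-small. ∎

## 5. Proof of Theorem A

Apply Proposition 2 with the constant $m$ of (E2). Choose a locally finite family of pairwise disjoint, relatively compact open sets
$$Z_{jk}\supset a^k(\overline D_j),\qquad 0\le k<m,$$
such that the closed set $Z=\bigcup\overline Z_{jk}$ misses the supports of the $H_i$. Then $b$ is the identity on $Z$, for any choice of the $s_i$.

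### 5.1. The displacement identity

Choose connected open sets $D_j^+\supset\overline D_j$ with $a^k(D_j^+)\subset Z_{jk}$ for $0\le k<m$. By (E2), there are open neighbourhoods $\mathcal N_j\subset\operatorname{Ham}_c^0(D_j)$ of the identity and smooth factorizations
$$g_j=c_{j0}\cdots c_{j,m-1},\qquad c_{jk}=[p_{jk}(g_j),q_{jk}(g_j)],\qquad g_j\in\mathcal N_j.$$
The entries lie in $\operatorname{Ham}^0_c(D_j^+)$ and are supported in $\overline D_j$. Put $h_{jk}=c_{j,k+1}\cdots c_{j,m-1}$, so that $h_{j,m-1}=\mathrm{id}$.

Let $g=(g_j)$ with $g_j\in\mathcal N_j$. Let $A\in\operatorname{Ham}(M)$ satisfy $A^k(\overline D_j)\subset Z_{jk}$ for all $j$ and $0\le k<m$. Define
$$p(A,g)=\prod_{j,k}A^kp_{jk}A^{-k},\quad q(A,g)=\prod_{j,k}A^kq_{jk}A^{-k},\quad h(A,g)=\prod_{j,k}A^kh_{jk}A^{-k}.$$
In each product, the factors have disjoint, locally finite supports contained in $Z$. We have
$$\prod_jg_j=[p,q]\,[h,A]. \tag{3}$$
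Indeed, on $\overline D_j$ the right side is $c_{j0}h_{j0}=g_j$. On $A^k(\overline D_j)$, for $1\le k<m$, it is the conjugate by $A^k$ of $c_{jk}h_{jk}h_{j,k-1}^{-1}=\mathrm{id}$. Elsewhere both sides are the identity.

Set
$$\varphi_1=b\,p(a,\mathrm{id}),\qquad\psi_1=q(a,\mathrm{id}),\qquad\varphi_2=h(a,\mathrm{id}),\qquad\psi_2=a.$$
These are products of Hamiltonian diffeomorphisms generated in disjoint, locally finite compact sets, so they lie in $\operatorname{Ham}(M)$.

We now fix the remaining choices, in the following order: the right inverse for $D_1$, the number $s_1$, the right inverse for $D_2$, the number $s_2$, and so on. At each stage, take the value of the right inverse at $\mathrm{id}$, or the number $s_i\in(0,\varepsilon_i]$, so close to trivial that the partial products defining $\varphi_1,\psi_1,\varphi_2$ remain in $\mathcal U$. All four diffeomorphisms are then $\mathcal U$-small.

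### 5.2. Fragments and their routes

For each point of $M$, take a route into $\bigcup D_j$ given by Proposition 2. Delete any letter $b^{\pm1}$ that is applied at a fixed point of $b$. Since $b$ fixes $Z$ pointwise, the remaining letters $b^{\pm1}$ both start and end outside $Z$. The same route has these properties on a neighbourhood of the given point.

Triangulate $M$ so finely that each closed vertex star lies in one of these neighbourhoods. In the barycentric subdivision, let $U_i$ be the union of the open stars of the barycentres of the $i$-simplices, for $0\le i\le2n$. Each $U_i$ is a disjoint union of such stars, and the $U_i$ cover $M$.

Each of these stars $V$ now has a route $\gamma_1,\dots,\gamma_r\in\{a^{\pm1},b^{\pm1}\}$. Writing $K_0=\overline V$ and $K_\nu=\gamma_\nu(K_{\nu-1})$, we have:

- all $K_\nu$ lie in one set $O_{l(V)}$;
- $K_r$ lies in one set $D_{j(V)}$;
- $K_{\nu-1}\cup K_\nu$ misses $Z$ whenever $\gamma_\nu=b^{\pm1}$.

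Any compact set meets $O_{l(V)}$ for only finitely many $V$. This is because it meets finitely many $O_l$, and each $O_l$ contains finitely many stars.

Order the stars first by $i$, and then by a fixed enumeration within $U_i$. By (E1), for $f$ in an open neighbourhood of the identity we have an ordered product
$$f=\prod_Ve_V(f),\qquad e_V(f)\in\operatorname{Ham}_c^0(V).$$
Each $e_V$ is smooth, and $e_V(\mathrm{id})=\mathrm{id}$. On a smooth family over a compact parameter set, only finitely many $e_V$ are nontrivial.

### 5.3. Transporting the fragments

We maintain an identity of the form
$$f=[b,y]\Big(\prod_V\tau_Ve_V\tau_V^{-1}\Big)[x,a], \tag{4}$$
starting from $x=y=\tau_V=\mathrm{id}$. Put $A=xax^{-1}$ and $B=yby^{-1}$. Single out one factor $e=\tau_Ve_V\tau_V^{-1}$, and let $L$ and $R$ be the products of the factors to its left and right. Then (4) is equivalent to
$$b^{-1}fa=B^{-1}LeRA.$$
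For $\epsilon=\pm1$ we define two moves. Both leave $L$ and $R$ unchanged.

**The $a^\epsilon$-move.** Put $A'=RAR^{-1}$, $t=(eA')^\epsilon$ and $\kappa=tA'^{-\epsilon}$. Replace
$$\tau_V\ \text{ by }\ t\tau_V,\qquad x\ \text{ by }\ R^{-1}\kappa R\,x.$$
This conjugates both $e$ and $A'$ by $t$. Since $t$ commutes with $eA'$, the product $eRA=eA'R$ is unchanged, so (4) is preserved. Explicitly, $\kappa=e$ if $\epsilon=1$, and $\kappa=A'^{-1}e^{-1}A'$ if $\epsilon=-1$.

**The $b^\epsilon$-move.** Put $B'=L^{-1}BL$, $t=(e^{-1}B')^\epsilon$ and $\kappa=tB'^{-\epsilon}$. Replace
$$\tau_V\ \text{ by }\ t\tau_V,\qquad y\ \text{ by }\ L\kappa L^{-1}y.$$
This conjugates both $e$ and $B'$ by $t$. The product $B^{-1}Le=LB'^{-1}e$ is unchanged, so (4) is again preserved. Here $\kappa=e^{-1}$ if $\epsilon=1$, and $\kappa=B'^{-1}eB'$ if $\epsilon=-1$. Thus $y$ is multiplied on the left by
$$\eta\, e_V^{-\epsilon}\,\eta^{-1},\qquad \eta=\begin{cases}L\tau_V&\text{if }\epsilon=1,\\ LB'^{-1}\tau_V&\text{if }\epsilon=-1,\end{cases} \tag{5}$$
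where $\tau_V$ denotes its value before the move.

Go through the stars $V$ in order, and for each perform the moves $\gamma_1,\dots,\gamma_r$ of its route. If $e_V=\mathrm{id}$, these moves change neither $x$, nor $y$, nor any factor in (4). So the procedure is well defined even when there are infinitely many stars.

The final $x$ and $y$ are finite products of conjugates of the $e_V^{\pm1}$, so they lie in $G$. On a smooth family over a compact parameter set, they are given by fixed words in $a$, $b$ and finitely many $e_V$. Hence they depend smoothly on $f$. For $f=\mathrm{id}$ we get $x=y=\mathrm{id}$, and $t=\gamma_\nu$ in the $\nu$-th move of each route.

### 5.4. The neighbourhood $\mathcal N$

Consider the following conditions on $f$.

1. For every $V$, the final $\tau_V$ maps $\overline V$ into $D_{j(V)}$.
2. In every $b^{\pm1}$-move, the map $\eta$ in (5) sends $\overline V$ into $M\setminus Z$.
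3. The final $A$ satisfies $A^k(\overline D_j)\subset Z_{jk}$ for all $j$ and $0\le k<m$.

They hold for $f=\mathrm{id}$. For condition 2, note that $\eta(\overline V)$ is then $K_{\nu-1}$ or $K_\nu$.

We check that they define an open set. Take a smooth family over a compact parameter set. Only finitely many stars contribute, so all the maps $x,y,L,e,R$ occurring at any stage are supported in one compact set $C$.

If $O_{l(V)}$ misses $C$, then each $t$ in the route of $V$ agrees with $\gamma_\nu$ on $K_{\nu-1}$, and conditions 1 and 2 hold automatically for $V$. If $Z_{j0},\dots,Z_{j,m-1}$ miss $C$, then condition 3 holds automatically for $j$.

Only finitely many conditions remain. Each says that a continuously varying diffeomorphism maps a fixed compact set into a fixed open set. This proves openness.

On this open set, let $g_j(f)$ be the ordered product of the final factors $\tau_Ve_V\tau_V^{-1}$ with $j(V)=j$. Conjugation by a symplectomorphism preserves the integral of a generating Hamiltonian. So condition 1 makes $g_j$ a smooth map into $\operatorname{Ham}_c^0(D_j)$, with $g_j(\mathrm{id})=\mathrm{id}$.

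Let $\mathcal N$ be the subset on which, in addition, $g_j(f)\in\mathcal N_j$ for every $j$. On a compact smooth family only finitely many $g_j$ are nontrivial. Hence $\mathcal N$ is an open neighbourhood of the identity.

### 5.5. Merging the commutators

Let $f\in\mathcal N$. Form $p,q,h$ from $A=xax^{-1}$ and $g=(g_j(f))$. Since the $D_j$ are disjoint, the middle product in (4) equals $\prod_jg_j(f)$. By (3),
$$f=[b,y]\,[p,q]\,[h,A]\,[x,a].$$
By condition 2, $y$ is the identity on $Z$, and so is $b$. Both therefore commute with $p$ and $q$, which gives $[b,y][p,q]=[bp,yq]$. Since $[x,a]=Aa^{-1}$, we also have
$$[h,A][x,a]=hAh^{-1}a^{-1}=[hx,a].$$
Hence
$$f=[bp,\,yq]\,[hx,\,a].$$
This is the required formula, with
$$u_1=p(a,\mathrm{id})^{-1}p,\qquad v_1=q(a,\mathrm{id})^{-1}q\,y,\qquad u_2=h(a,\mathrm{id})^{-1}h\,x.$$
On a compact smooth family, only finitely many factors of $p,q,h$ differ from their values at $f=\mathrm{id}$. Each factor lies in $G$ and depends smoothly on $f$. So $u_1,v_1,u_2$ are smooth maps $\mathcal N\to G$, and they send $\mathrm{id}$ to $\mathrm{id}$. ∎

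## 6. Proof of Theorem C

### 6.1. Setting

Let $d=\dim M$, and let $\mathfrak g$ be the Lie algebra of $\mathcal G$. In all four cases $[\mathfrak g,\mathfrak g]=\mathfrak g$; this is classical [Ba97, §1.4].

Each $\mathcal G$ is a tame Fréchet Lie group with a smooth tame inclusion into $\operatorname{Diff}(M)$. For diffeomorphisms and volume-preserving diffeomorphisms see [Ha, II.2.3 and III.2.5]. The exact ones are locally the zero set of the flux, a submersion to a finite-dimensional space. In the Hamiltonian and contact cases one uses the Weinstein and Lychagin charts [Ba97; KM, §43]. These charts and their inverses are built from composition, inversion and differential operators, so they are smooth tame. By [On], the Hamiltonian chart covers a $C^\infty$ neighbourhood of the identity in $\operatorname{Ham}(M)$.

We use two results of Hamilton.

**(H1)** [Ha, II.3.1.1]. If a smooth tame family of linear isomorphisms has a continuous tame family of inverses, then the family of inverses is smooth tame.

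**(H2)** [Ha, III.1.1.3]. Let $F$ be a smooth tame map between open subsets of tame Fréchet spaces. Suppose that $dF$ has a smooth tame family of right inverses near $z$. Then $F$ has a smooth tame local right inverse sending $F(z)$ to $z$.

In each case there are a $\mathcal G$-equivariant vector bundle $E$ and an equivariant surjective differential operator $\pi:C^\infty(E)\to\mathfrak g$ of order at most one:

| Structure | $E$ | $\pi\beta$ |
|---|---|---|
| symplectic form | $M\times\mathbb R$ | the Hamiltonian field of $\beta$ |
| none | $TM$ | $\beta$ |
| contact structure $\mathcal H$ | $TM/\mathcal H$ | the contact field projecting to $\beta$ |
| volume form $\mu$ | $\Lambda^{d-2}T^*M$ | the field $W$ with $\iota_W\mu=d\beta$ |

Fix metrics and compatible connections on $TM$ and $E$. In the contact case, make a Reeb field orthogonal to $\mathcal H$.

Let $\Pi$ be the $L^2$-orthogonal projection of $C^\infty(E)$ with kernel $\ker\pi$. It is the identity, the subtraction of the mean, or the Hodge projection onto coexact forms. In each case it is a classical pseudodifferential operator of order zero whose principal symbol has norm at most one. Moreover $\pi\Pi=\pi$, and $\pi$ restricts to a tame isomorphism from $\mathcal V=\Pi C^\infty(E)$ onto $\mathfrak g$.

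### 6.2. A pair of flows

For $\xi\in T_z^*M$ and $g\in\mathcal G$, write $g^*\xi=\xi\circ dg\in T^*_{g^{-1}(z)}M$.

**Lemma 3.** *There are $X,Y\in\mathfrak g$ such that the group $\Gamma$ generated by their flows has the following properties.*

*(a) For every nonzero covector $\xi$ there is $g\in\Gamma$ with $|g^*\xi|<|\xi|$.*

*(b) Every $\Gamma$-invariant continuous linear functional on $\mathfrak g$ is zero.*

*Proof.* The bundle map $J^1E\to TM$ induced by $\pi$ is onto. So by transversality we can choose $X\in\mathfrak g$ with finitely many zeros. Choose $\beta$ as in Lemma 1 with $r=2$, and such that $Y=\pi\beta$ does not vanish at these zeros.

The $1$-jets of elements of $\mathfrak g$ form a subbundle $J\subset J^1TM$, because $\mathcal G$ acts transitively. Let
$$\mathcal S=\{g_*X,\ g_*Y:g\in\Gamma\}.$$
The flows of the fields in $\mathcal S$ lie in $\Gamma$. We claim that their $1$-jets span $J_z$ for every $z$.

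The span at $z$ contains the jets of $(\exp tX)^*Y$ for all $t$. Being finite-dimensional, it also contains their $t$-derivatives, and so the jets of all $\pi(L_X^k\beta)$. These span $J_z$ if $X(z)\neq0$. The set of points where the claim holds is $\Gamma$-invariant, and the flow of $Y$ moves each zero of $X$ into $\{X\ne0\}$. This proves the claim.

(a) For $0\neq\xi\in T_z^*M$, the number
$$\tfrac{d}{dt}\big|_{t=0}\,|(\exp tW)^*\xi|$$
is a linear function of $j^1_zW$. We check that it is not identically zero on $J_z$. In the contact case, take a field vanishing at $z$ whose linear part is $1$ on $\mathcal H_z$ and $2$ on the Reeb line, namely a cut-off Darboux dilation. In the other cases, take a field vanishing at $z$ whose transposed linear part has $\xi$ as an eigenvector with nonzero eigenvalue.

By the claim, this derivative is nonzero for some $W\in\mathcal S$. Take $g=\exp tW$ with $t$ small and of the appropriate sign.

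(b) Let $\lambda$ be an invariant functional. Then $\zeta=\lambda\circ\pi$ is a distributional section of $E^*$ tensored with the density bundle, and $L_W\zeta=0$ for all $W\in\mathcal S$.

The expression $L_W\zeta$ depends $C^\infty(M)$-linearly on the section $j^1W$ of $J$. By the claim and a partition of unity, for any $W\in\mathfrak g$ we can write $j^1W=\sum_if_i\,j^1W_i$, with $f_i$ smooth and $W_i\in\mathcal S$. Hence $L_W\zeta=0$ for all $W\in\mathfrak g$. So $\lambda$ vanishes on $[\mathfrak g,\mathfrak g]=\mathfrak g$. ∎

### 6.3. The linear equation

**Proposition 4.** *There are a tuple $g^0\in\Gamma^N$, an open neighbourhood $\mathcal W\subset\mathcal G^N$ of $g^0$, and smooth tame families of linear maps $R_i(g):\mathfrak g\to\mathfrak g$, for $g\in\mathcal W$, such that*
$$\sum_{i=1}^N(1-g_i^*)R_i(g)=1.$$

*Proof.* Let $\|\cdot\|_0$ be the $L^2$ norm, and put $\|u\|_s=\|\nabla^su\|_0+\|u\|_0$ for integers $s\ge1$. Let $\mathcal V^s$ be the completion of $\mathcal V$ in this norm. Let $|g|_r$ be one plus the $C^r$ norm of a diffeomorphism, or of a tuple of diffeomorphisms. Constants $C_s$ may depend on $s$, whereas $C'$ and $C''$ do not.

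Let $S$ be a classical pseudodifferential operator of order $s$ whose principal symbol has norm at most $c|\xi|^s$, with $c>0$. Gårding's inequality for $4c^2(\nabla^s)^*\nabla^s-S^*S$ gives
$$\|Su\|_0\le2c\|u\|_s+C(S,c)\|u\|_0. \tag{6}$$

**Step 1: lowering frequencies.** By Lemma 3(a) and compactness, there are $g^0_1,\dots,g^0_{N_0}\in\Gamma$ and $0<\theta<1$ such that the open sets
$$\{\xi:|(g_i^0)^*\xi|<\theta|\xi|\}$$
cover the unit cosphere bundle. Quantize a subordinate partition of unity that is even in $\xi$. This gives real operators $\Lambda_i$ of order zero on $E$, whose principal symbols are scalar, take values in $[0,1]$, and are supported in these sets. After a lower-order correction to $\Lambda_1$, we have $\sum_i\Lambda_i=1$. Put
$$T(g)=\Pi\sum_{i\le N_0}g_i^*\Lambda_i.$$

Fix $\theta<\theta_1<1$. Restrict $g$ to a $C^2$-small neighbourhood of $g^0$ on which
$$|g_i^*\xi|\le(\theta_1/\theta)\,|(g_i^0)^*\xi|\qquad\text{for all }\xi\text{ and all }i\le N_0. \tag{7}$$
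This neighbourhood does not depend on $s$.

For $s\ge2$, the chain rule and interpolation between $C^r$ norms give
$$\|g_i^*w\|_s\le C'\,\|(dg_i^*)^{\otimes s}\nabla^sw\|_0+C_s\sum_{j<s}|g|_{s-j+1}\|w\|_j. \tag{8}$$
Here $(dg_i^*)^{\otimes s}$ is the pointwise action on the $s$ covector slots. The constant $C'$ accounts only for the Jacobian and the action on the fibre of $E$, so it is independent of $s$. Since $|g|_2$ is bounded, interpolation also gives, for $0\le j<s$,
$$|g|_{s-j+1}\|w\|_j\le C_s\big(\|w\|_{s-1}+|g|_{s+1}\|w\|_0\big).$$

An inequality between positive quadratic forms passes to their tensor powers. So by (7), we may replace $g_i$ by $g_i^0$ in the first term on the right of (8), at the cost of a factor $(\theta_1/\theta)^s$.

Now take $w=\Lambda_iu$. The fixed operator $((dg_i^0)^*)^{\otimes s}\nabla^s\Lambda_i$ has principal symbol of norm at most $\theta^s|\xi|^s$. Apply (6) to this operator and to $\nabla^s\Pi$. We obtain
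$$\|T(g)u\|_s\le C''\theta_1^s\|u\|_s+C_s\big(\|u\|_{s-1}+|g|_{s+1}\|u\|_0\big).$$
Choose $s_0\ge2$ with $C''\theta_1^{s_0}\le\frac14$. Interpolating $\|u\|_{s-1}$ between $\|u\|_s$ and $\|u\|_0$, we get
$$\|T(g)u\|_s\le\tfrac12\|u\|_s+C_s|g|_{s+1}\|u\|_0\qquad(s\ge s_0). \tag{9}$$

By (9) and Rellich's theorem, $1-tT(g)$ has closed range and finite-dimensional kernel on $\mathcal V^s$, for every $t\in[0,1]$. The index of semi-Fredholm operators is invariant under homotopy. So $1-T(g)$ is Fredholm of index zero on $\mathcal V^s$ for every $s\ge s_0$.

**Step 2: removing the cokernel.** By Lemma 3(b) and the Hahn–Banach theorem, the sections $\Pi(1-\gamma^*)\beta$, with $\gamma\in\Gamma$ and $\beta\in C^\infty(E)$, span a dense subspace of $\mathcal V$. This subspace is also dense in $\mathcal V^{s_0}$. So we can choose finitely many of them,
$$\Pi(1-(g_i^0)^*)\beta_i,\qquad N_0<i\le N,$$
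forming a basis of a complement to the range of $1-T(g^0)$ in $\mathcal V^{s_0}$.

The kernel of $1-T(g^0)$ has the same dimension $N-N_0$. Choose $L^2$-continuous functionals $\ell_i$, for $N_0<i\le N$, that restrict to a basis of its dual. Put $\Lambda_iu=\ell_i(u)\beta_i$ for these $i$, and define
$$\mathcal L(g)=\Pi\sum_{i=1}^N(1-g_i^*)\Lambda_i:\ \mathcal V\to\mathcal V.$$
This is a smooth tame family. It differs from $1-T(g)$ by an operator of finite rank, so it is Fredholm of index zero on each $\mathcal V^s$ with $s\ge s_0$. By construction, $\mathcal L(g^0)$ is injective on $\mathcal V^{s_0}$.

The new terms have $\|\cdot\|_s$-norm at most $C_s|g|_{s+1}\|u\|_0$. So (9) gives
$$\|u\|_s\le2\|\mathcal L(g)u\|_s+C_s|g|_{s+1}\|u\|_0\qquad(s\ge s_0). \tag{10}$$

**Step 3: uniform invertibility.** We claim that there are a neighbourhood $\mathcal W$ of $g^0$ and a constant $C$ such that
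$$\|u\|_0\le C\|\mathcal L(g)u\|_{s_0}\qquad(g\in\mathcal W,\ u\in\mathcal V^{s_0}). \tag{11}$$
Otherwise there are $g^\nu\to g^0$ and $u_\nu$ with $\|u_\nu\|_0=1$ and $\|\mathcal L(g^\nu)u_\nu\|_{s_0}\to0$. By (10), the $u_\nu$ are bounded in $\mathcal V^{s_0}$. A subsequence converges weakly in that space, and strongly in $L^2$, to some $u$ with $\|u\|_0=1$. On $L^2$, the operators $\mathcal L(g^\nu)$ are uniformly bounded and converge strongly to $\mathcal L(g^0)$. Hence $\mathcal L(g^0)u=0$, a contradiction.

So for $g\in\mathcal W$, the operator $\mathcal L(g)$ is injective and of index zero on every $\mathcal V^s$ with $s\ge s_0$. It is therefore invertible on each of them, and hence on $\mathcal V$. Combining (10) and (11) gives the tame estimate
$$\|\mathcal L(g)^{-1}v\|_s\le2\|v\|_s+C_s|g|_{s+1}\|v\|_{s_0}.$$
Continuity of $(g,v)\mapsto\mathcal L(g)^{-1}v$ follows from this estimate and the identity
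$$\mathcal L(g)^{-1}v-\mathcal L(g')^{-1}v'=\mathcal L(g)^{-1}\Big(v-v'+\big(\mathcal L(g')-\mathcal L(g)\big)\mathcal L(g')^{-1}v'\Big).$$
By (H1), the family of inverses is smooth tame. Put
$$R_i(g)=\pi\,\Lambda_i\,\mathcal L(g)^{-1}(\pi|_{\mathcal V})^{-1}.$$
Since $\pi$ is equivariant and $\pi\Pi=\pi$, these operators satisfy the required identity. ∎

### 6.4. Conclusion

Let $\mathcal O$ be the set of pairs $(a,b)\in\mathcal G^2$ for which there are words $w_1,\dots,w_N$ in two letters with $(w_i(a,b))_i\in\mathcal W$. This set is open.

Each $g_i^0$ is a finite product of flows of $X$ and $Y$. Rounding the flow times to multiples of $\varepsilon$ shows that $(\exp\varepsilon X,\exp\varepsilon Y)\in\mathcal O$ for all small $\varepsilon>0$.

In the integral group ring of the free group on letters $\mathsf a,\mathsf b$, we have
$$1-ww'=(1-w')+(1-w)w',\qquad 1-w^{-1}=-(1-w)w^{-1}.$$
By induction on word length, $1-w_i^{-1}=(1-\mathsf a)r_i+(1-\mathsf b)r_i'$ for some elements $r_i,r_i'$ of this ring. Substitute this into Proposition 4, using $g^*=(g^{-1})_*$. We find that the operators
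$$\mathfrak g^2\to\mathfrak g,\qquad(P,Q)\mapsto(1-a_*)P+(1-b_*)Q \tag{12}$$
have a smooth tame family of right inverses, for $(a,b)$ near any given point of $\mathcal O$.

*Part 1.* Fix $(a,b)\in\mathcal O$ and consider the map $(x,y)\mapsto[x,a][y,b]$. Put
$$A=xax^{-1},\qquad c=[x,a],\qquad B=cyby^{-1}c^{-1}.$$
If $\dot x=P\circ x$ and $\dot y=Q\circ y$, then the path $[x,a][y,b]$ is generated by
$$(1-A_*)P+(1-B_*)\,c_*Q.$$
For $(x,y)$ near $(\mathrm{id},\mathrm{id})$, the pair $(A,B)$ is near $(a,b)$ and depends on $(x,y)$ in a smooth tame way. So (12) gives a smooth tame family of right inverses of the derivative. Apply (H2) at $(\mathrm{id},\mathrm{id})$.

*Part 2.* The derivative (1) of $\Phi_1$ can be rewritten as
$$(uv)_*\Big((1-v_*)\,(uv)^{-1}_*P-(1-u_*)\,(vu)^{-1}_*Q\Big).$$
By (12), it has a smooth tame family of right inverses for $(u,v)$ near $(a,b)$. Apply (H2) at $(a,b)$. ∎
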